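\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\newtheorem{quest}[thm]{Question}
\numberwithin{equation}{section}

\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Out}{\mathrm{Out}}
\newcommand{\Fix}{\mathrm{Fix}}
\newcommand{\PL}{\mathrm{PL}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\G}{\mathcal{G}}

\title{The isomorphism problem for cyclic extensions of Thompson's groups $F_n$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the isomorphism problem for the groups $F_n\rtimes\Z$, where $F_n$ is the $n$-ary Thompson group, is solvable if and only if $n=2$. The same threshold holds for the conjugacy problem in $\Out(F_n)$ and for the twisted conjugacy problem in $F_n$, which Burillo, Matucci and Ventura solved for $n=2$. For $n\geqslant3$ we encode a group presentation in the fixed set of an exotic automorphism of $F_n$, and we show that the cyclic extension remembers this set. For $n=2$ we reduce the isomorphism problem to conjugacy in Thompson's group $T$ and to an orbit problem for $\GL_3(\Z)$.
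\end{abstract}

\maketitle

\section{Introduction}

Two of Dehn's three decision problems have been studied at length for Thompson's groups and their extensions. This paper is about the third one, the isomorphism problem.

For $n\geqslant2$, let $F_n$ be the group of increasing piecewise-linear homeomorphisms of $[0,1]$ with finitely many breakpoints, all in $\Z[1/n]$, and with slopes that are powers of $n$. Thus $F_2$ is Thompson's group $F$; the symbol $F_n$ never denotes a free group here. These groups are of type $F_\infty$ and have simple commutator subgroups \cite{brown}, and their conjugacy problem is solvable \cite{gs97}.

An automorphism $\varphi$ of $F_n$ is always given by the images of a fixed finite generating set. From these one writes down a finite presentation of the \emph{cyclic extension}
\[
F_n\rtimes_\varphi\Z=\langle F_n,t\mid t^{-1}ht=\varphi(h)\text{ for }h\in F_n\rangle .
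\]
The \emph{twisted conjugacy problem} asks for an algorithm which, given $\varphi\in\Aut(F_n)$ and $z_1,z_2\in F_n$, decides whether $z_2=h^{-1}z_1\varphi(h)$ for some $h\in F_n$.

Burillo, Matucci and Ventura \cite{bmv} solved the twisted conjugacy problem for $F$, and found extensions of $F$ by free groups whose conjugacy problem is unsolvable. Their algorithm rests on Brin's theorem \cite{brin} that automorphisms of $F$ are induced by piecewise-linear maps of the line. They point out that it does not cover $F_n$ for $n\geqslant3$, where Brin and Guzm\'an \cite{bg} had found \emph{exotic} automorphisms; see also Olukoya \cite{olukoya}. We show that these automorphisms cannot be classified algorithmically at all. Call two groups \emph{commensurable} if they have isomorphic subgroups of finite index.

\begin{thm}\label{thm:iso}
Let $n\geqslant3$. For each of the following properties, no algorithm decides whether given $\varphi,\psi\in\Aut(F_n)$ have it:
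\begin{enumerate}
\item $F_n\rtimes_\varphi\Z$ and $F_n\rtimes_\psi\Z$ are isomorphic;
\item $F_n\rtimes_\varphi\Z$ and $F_n\rtimes_\psi\Z$ are commensurable;
\item $\varphi$ and $\psi$ are conjugate in $\Out(F_n)$;
\item $\varphi$ and $\psi$ are conjugate in $\Aut(F_n)$.
\end{enumerate}
\end{thm}

The same automorphisms give the following.

\begin{thm}\label{thm:tcp}
For every $n\geqslant3$, the group $F_n$ has unsolvable twisted conjugacy problem.
\end{thm}

For $F$ itself we prove the opposite.

\begin{thm}\label{thm:F}
The isomorphism problem for the groups $F\rtimes_\varphi\Z$ is solvable.
\end{thm}

Since $\Out(F)\cong T\wr\Z/2$ by \cite{brin}, and $T$ has solvable conjugacy problem \cite{bm}, so does $\Out(F)$. Together with \cite{bmv}, this gives a sharp threshold.

\begin{cor}
Each of the following is solvable if and only if $n=2$: the isomorphism problem for cyclic extensions of $F_n$, the conjugacy problem in $\Out(F_n)$, and the twisted conjugacy problem in $F_n$.
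\end{cor}

Theorem \ref{thm:iso} comes from a construction which turns instances of the word problem into automorphisms. We write $1$ for the empty word.

\begin{thm}\label{thm:encode}
Let $n\geqslant3$, and let $G=\langle x,y\mid r_1,\dots,r_{n-1}\rangle$ be a presentation in which $x$ has exponent sum $1$ in $r_1$. From the presentation and a word $v$ in $x^{\pm1},y^{\pm1}$ one can compute $\varphi_v\in\Aut(F_n)$ such that:
\begin{enumerate}
\item if $v=1$ in $G$, then $\varphi_v$ and $\varphi_1$ are conjugate in $\Aut(F_n)$;
\item if $v\neq1$ in $G$, then $F_n\rtimes_{\varphi_v}\Z$ and $F_n\rtimes_{\varphi_1}\Z$ are not commensurable.
\end{enumerate}
\end{thm}

To reach $n=3$ we use a recent form of the Adian--Rabin theorem. Older forms suffice for large $n$; see Section \ref{sec:questions}.

\begin{thm}[{\cite[Theorem B]{tworel}}]\label{thm:tworel}
No algorithm decides whether a presentation with two generators and two relators defines the trivial group.
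\end{thm}

We will use the diagram groups of Guba and Sapir and their Tietze transformations of directed $2$-complexes \cite{gs97,gs06}. Encoding a word problem in a subdivision rule goes back to Golan-Polak and Sapir \cite{gps}, who used it to find a closed subgroup of $F$ with unsolvable conjugacy problem. Our automorphisms are substitutions of the kind considered in \cite{bg}, and we exploit a redundant relator as Markov did for $4$-manifolds.

The idea is that $F_n$ is the diagram group of many complexes, and that for $n\geqslant3$ the removal of one cell from such a complex can uncover the group $G$. Twisting along that cell gives an automorphism whose fixed set is a Cantor set. The arcs of this set carry values in $G$, and each of its gaps has value $v$. A Baire category argument recovers the Cantor set from the abstract extension.

Section \ref{sec:auto} constructs the automorphisms. In Section \ref{sec:unsolvable} we prove Theorems \ref{thm:encode}, \ref{thm:iso} and \ref{thm:tcp}. Section \ref{sec:F} is independent of these two sections and proves Theorem \ref{thm:F}. Section \ref{sec:questions} discusses variants and what the method leaves open.

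\section{Exotic automorphisms from group presentations}\label{sec:auto}

Throughout this section we fix $n\geqslant3$, a presentation of $G$ as in Theorem \ref{thm:encode}, and a word $v$.

\subsection{Subdivision rules and their diagram groups}

Paths in a directed graph are directed and nonempty. Two paths are \emph{parallel} if they have the same initial vertex and the same terminal vertex.

\begin{defin}
A \emph{rule} $\K$ is a finite directed graph together with, for each edge $e$, a path $\sigma(e)$ of length at least $2$ parallel to $e$.
\end{defin}

We view a rule as a directed $2$-complex in the sense of \cite{gs06}, with one \emph{cell} $\delta_e\colon e\to\sigma(e)$ for each edge. A \emph{diagram} $\Delta\colon p\to q$ is a sequence of replacements of a subpath $e$ by $\sigma(e)$, or of $\sigma(e)$ by $e$, which turns $p$ into $q$. Consecutive inverse replacements cancel, and replacements at disjoint places commute. We write $p\simeq q$ if there is such a diagram. Diagrams are composed like maps and form a groupoid. The \emph{diagram group} $D(\K,p)$ consists of the diagrams $p\to p$. By the definition, substituting for each cell a diagram with the same source and target extends to a functor of groupoids.

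Diagrams act on intervals. Let $I_p=[0,|p|]$, with its unit intervals labelled by the edges of $p$. Divide each interval labelled $e$ into equal parts labelled by the edges of $\sigma(e)$, and repeat forever. The closed intervals so obtained are \emph{cones}, and their endpoints are \emph{cut points}. Each cut point determines a vertex of $\K$. An \emph{expansion} of $p$ is a finite subdivision of $I_p$ into cones; we identify it with the path that its labels spell.

A replacement acts affinely on the replaced subpath and by translations elsewhere. So a diagram $p\to q$ gives a piecewise-linear homeomorphism $I_p\to I_q$.

\begin{lem}\label{lem:pairs}
This identifies the diagrams $p\to q$ with the increasing homeomorphisms which map the cones of some expansion of $p$ affinely onto equally labelled cones of $I_q$.
\end{lem}

\begin{proof}
Two expansions of a path have a common refinement. Hence every diagram consists of an expansion of $p$ followed by the inverse of an expansion of $q$, and conversely. If a diagram $p\to p$ acts as the identity, its two expansions coincide, so it is trivial.
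\end{proof}

We change rules by two moves, both taken from \cite[Theorem 4.1]{gs06}.
\begin{enumerate}
\item[(T1)] Add an edge $e$, with $\sigma(e)$ a path in the old graph. The inclusion is an isomorphism on the diagram groups based at old paths.
\item[(T2)] \emph{Slide} the cell $\delta_e$: given a diagram $\Delta\colon\sigma(e)\to p$ which does not use $\delta_e$, with $|p|\geqslant2$, replace $\delta_e$ by a cell $\delta'_e\colon e\to p$. The substitutions $\delta_e\mapsto\Delta^{-1}\delta_e'$ and $\delta'_e\mapsto\Delta\delta_e$ are mutually inverse isomorphisms of groupoids.
\end{enumerate}
These isomorphisms and their inverses are computable. A diagram that is known to exist can be found by search.

\subsection{Writing a presentation into $F_n$}

Start with a directed cycle with $n-1$ edges $e_1,\dots,e_{n-2},f$. Put $E=e_1\cdots e_{n-2}$ and
\[
\sigma(e_i)=e_i\cdots e_{n-2}\,f\,e_1\cdots e_i,\qquad \sigma(f)=fEf .
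\]
These paths have length $n$, and the label of a cone in an expansion of $f$ depends only on its position modulo $n-1$. So the diagrams $f\to f$ are the usual pairs of $n$-ary trees, and they form the group $F_n$. Any two parallel paths satisfy $p\simeq q$, since their lengths are congruent modulo $n-1$. Both moves preserve this property.

Use (T1) to add two edges $a,b$ parallel to $f$ and a loop $m$ at the terminal vertex of $f$, with
\[
\sigma(a)=\sigma(b)=fEf,\qquad \sigma(m)=Ef .
\]
We call the four parallel paths $a$, $b$, $c=fm$ and $f$ the \emph{letters}. The \emph{cell of the letter} $c$ is $\delta_m$; the other three letters have their own cells. For a positive word $w=\ell_1\cdots\ell_k$ in the letters, put
\[
[w]=E\ell_1E\cdots E\ell_kE,\qquad \langle w\rangle=\ell_1E\cdots E\ell_k .
\]
The first path is $E$ if $w$ is empty, and the second is defined only for nonempty $w$. Set
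\[
Z_1=(fcf\,b\,fcf)\,a\,(fcf\,b\,fcf),\qquad M=\mathrm{Mon}\langle a,b,c,f\mid Z_1=1\rangle .
\]
The next lemma is an instance of the familiar fact that overlaps in a relator produce units; compare \cite{ps}.

\begin{lem}\label{lem:free}
The monoid $M$ is a free group with basis $x=f$, $y=b$, $\mu=f^{-1}c$.
\end{lem}

\begin{proof}
If $u\ell u$ is a unit in a monoid, then $u$ has a left and a right inverse, so $u$ and $\ell$ are units. Applying this three times shows that all four letters are units. Hence $M$ is the group with the same presentation. The letter $a$ occurs once in $Z_1$, so $f,b,c$ is a basis.
\end{proof}

We regard $r_1,\dots,r_{n-1}$ and $v$ as elements of $M$. For $2\leqslant i\leqslant n-2$, choose a nonempty positive word $Z_i$ representing $r_{i+1}$. The cells of the four letters give $\langle w\rangle\simeq f$ for every nonempty $w$. So we can slide every $\delta_{e_i}$ to obtain
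\[
\sigma(e_i)=e_i\cdots e_{n-2}\,\langle Z_i\rangle\,e_1\cdots e_i\qquad(1\leqslant i\leqslant n-2).
\]
From now on $\delta_{e_i}$ turns $E$ into $[Z_i]$.

The other four cells will keep the form
\[
\sigma(\ell)=f[w_\ell]f\quad(\ell=a,b,f),\qquad \sigma(m)=[w_c]f,
\]
where at present all the $w_\ell$ are empty. Thus the cell of each letter $\ell$, including $c$, turns $\ell$ into $f[w_\ell]f$. Its \emph{relator} is $\rho_\ell=\ell^{-1}fw_\ell f\in M$.

\begin{lem}\label{lem:simulate}
Let $S$ be a set of cells containing $\delta_{e_1}$. Let $N$ be the normal subgroup of $M$ generated by the words $Z_i$ and the relators $\rho_\ell$ that belong to cells in $S$. If $w\equiv w'$ modulo $N$, then $[w]\simeq[w']$ by a diagram which uses only cells in $S$.

In particular, a slide can replace any $\rho_\ell$ by any element congruent to it modulo the normal closure of the other three relators.
\end{lem}

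\begin{proof}
By Lemma \ref{lem:free}, $M/N$ is presented as a monoid by the relations $Z_i=1$ and $\ell=fw_\ell f$ that belong to cells in $S$. One application of such a relation to $w$ is realized by one application of its cell to $[w]$.

For the last assertion, let $\rho$ be the desired relator. Choose a positive word $w'$ representing $f^{-1}\ell\rho f^{-1}$. Then $[w_\ell]\simeq[w']$ without using the cell of $\ell$.
\end{proof}

We now perform five slides on the tuple $(\rho_f,\rho_b,\rho_c,\rho_a)$:
\begin{align*}
(x,\ y^{-1}x^2,\ \mu^{-1}x,\ a^{-1}x^2)
&\longrightarrow(x,\ y^{-1},\ \mu^{-1}x,\ a^{-1}x^2)\\
&\longrightarrow(r_1,\ y^{-1},\ \mu^{-1}x,\ a^{-1}x^2)\\
&\longrightarrow(r_1,\ y^{-1},\ \mu^{-1}x,\ \mu^{-1}v)\\
&\longrightarrow(r_1,\ y^{-1},\ y,\ \mu^{-1}v)\\
&\longrightarrow(r_1,\ r_2,\ y,\ \mu^{-1}v).
\end{align*}
The first is a congruence modulo $x$. The second is a congruence modulo $y$, by the hypothesis on $r_1$. In each of the last three, the three unchanged entries normally generate $M$. We choose the words $Z_i$ and the final words $w_f,w_b,w_c$ independently of $v$.

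Call the resulting rule $\K_v$, and put $D_v=D(\K_v,f)$. A diagram or an expansion is \emph{tame} if it can be obtained without using $\delta_m$.

Let $\nu\colon M\to G$ send $x,y,\mu$ to $x,y,v$. Give the edges $a,b,f$ their values under $\nu$, put $\nu(e_i)=1$ and $\nu(m)=v$, and extend multiplicatively to paths. Then $\nu([w])=\nu(w)$.

\begin{prop}\label{prop:rule}
The rule $\K_v$ has the following properties.
\begin{enumerate}
\item There is a computable isomorphism $F_n\to D_v$, and $p\simeq q$ for all parallel paths $p,q$.
\item In no $\sigma(e)$ is $m$ the first edge, the last edge, or adjacent to another $m$.
\item Every $\sigma(e)$ contains $e_1$. The path $\sigma(e_1)$ contains every edge and begins with $EfEfmE$.
\item If there is a tame diagram $p\to q$, then $\nu(p)=\nu(q)$. If $\nu(w)=\nu(w')$, then there is a tame diagram $[w]\to[w']$.
\end{enumerate}
\end{prop}

\begin{proof}
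We have used only (T1) and (T2), which gives (1). Parts (2) and (3) can be read from the formulas for $\sigma$. The cells other than $\delta_m$ contribute the relators $r_1,\dots,r_{n-1}$ and $\mu^{-1}v$, which normally generate $\ker\nu$. So these cells preserve $\nu$, and Lemma \ref{lem:simulate} gives the rest of (4).
\end{proof}

\subsection{The twist}

\begin{lem}\label{lem:bump}
One can compute a diagram $g\colon\sigma(m)\to\sigma(m)$ which uses only $\delta_{e_1}$ and $\delta_f$, does not depend on $v$, and moves every interior point of $I_{\sigma(m)}$ to the right.
\end{lem}

\begin{proof}
If $e$ is $f$ or some $e_i$, then $\sigma(e)=eWe$ for a path $W$. Expanding either its first or its last edge gives $eWeWe$. Let $\Lambda_e\colon e\to e$ map the first of these two expansions to the second. Like the generator $x_0$ of $F$, it moves every interior point of $I_e$ to the right.

Choose positive words $w',w''$ with $w_cfw'=1$ and $w'w''=w_f$ in $M$. Using $\delta_f$ and $\delta_{e_1}$ we have
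\[
\sigma(m)=[w_c]f\ \simeq\ P:=[w_c]\,f\,[w'w'']\,f .
\]
The same two cells join the suffix $P_2=f[w'w'']f$ of $P$ to $f$. The cell $\delta_{e_1}$ joins the prefix $[w_cfw']$ to $E$. It never involves the final edges $e_2\cdots e_{n-2}$ (there are none if $n=3$), because both $e_1$ and $\sigma(e_1)$ end in $e_1$. Deleting those edges leaves a prefix $P_1$ of $P$ which is joined to $e_1$.

Transport $\Lambda_{e_1}$ to $P_1$ and $\Lambda_f$ to $P_2$, and extend each by the identity to $P$. Neither map moves any point to the left. Since $P_1$ and $P_2$ overlap, their product moves every interior point of $I_P$ to the right. Transport this product to $\sigma(m)$.
\end{proof}

\begin{defin}
Let $\varphi_v$ be the substitution $\delta_m\mapsto g\delta_m$ which fixes all other cells of $\K_v$. As $g$ is tame, $\delta_m\mapsto g^{-1}\delta_m$ is its inverse. We also write $\varphi_v$ for its restriction to $D_v$, and for the corresponding automorphism of $F_n$.
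\end{defin}

\begin{prop}\label{prop:positive}
If $v=1$ in $G$, then $\varphi_v$ and $\varphi_1$ are conjugate in $\Aut(F_n)$.
\end{prop}

\begin{proof}
The rules $\K_v$ and $\K_1$ differ only in $w_a$, and the relators $\mu^{-1}v$ and $\mu^{-1}$ are congruent modulo $r_1,\dots,r_{n-1}$. By Lemma \ref{lem:simulate}, one slide of $\delta_a$ along a tame diagram takes one rule to the other. The resulting isomorphism $\psi$ sends $\delta_a$ to a tame diagram and fixes the other cells, so it fixes $g$. Hence $\psi\varphi_v$ and $\varphi_1\psi$ agree on every cell.
\end{proof}

\subsection{The fixed set of the twist}

An \emph{address} in $I_p$ is a choice of an edge of $p$, followed by an infinite sequence of choices of a part in the successive subdivisions. Addresses are ordered lexicographically. An interior cut point has two addresses, which are consecutive, and every other point has one.

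Cut an address after each occurrence of the label $m$. This writes it as a sequence of \emph{blocks} $(\gamma_1,\gamma_2,\dots)$, where $\gamma_1$ starts in $p$ and all later blocks start in $\sigma(m)$. A block either is finite and ends at its only $m$, or is infinite, contains no $m$, and is the last one. A tame diagram changes only the first block.

In particular $g$ permutes the blocks starting in $\sigma(m)$, preserving their order and their finiteness. By Proposition \ref{prop:rule}(2), the two extreme addresses of $I_{\sigma(m)}$ are infinite blocks. By Lemma \ref{lem:bump}, no other block is fixed by a nontrivial power of $g$. The formula
\begin{equation}\label{eq:tau}
\tau_p(\gamma_1,\gamma_2,\gamma_3,\dots)=(\gamma_1,\,g\gamma_2,\,g\gamma_3,\dots)
\end{equation}
defines an order-preserving bijection of addresses, hence a homeomorphism $\tau_p$ of $I_p$.

Let $Y_p$ be obtained from $I_p$ by deleting, for each cone labelled $m$, the open interval between its endpoints. The components of $I_p\setminus Y_p$ are the \emph{gaps}. Their closures are the maximal cones labelled $m$.

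\begin{lem}\label{lem:tau}
For every diagram $\Delta\colon p\to q$ we have $\varphi_v(\Delta)=\tau_q^{-1}\Delta\tau_p$. For $k\neq0$ we have $\Fix(\tau_p^k)=Y_p$. If $e\neq m$ is an edge, then $Y_e$ is a Cantor set, and it consists of the points having an address without $m$.
\end{lem}

\begin{proof}
The map $\tau_p$ acts on each edge of $p$ separately, so it suffices to check the first assertion on cells. For $e\neq m$, the cell $\delta_e$ changes only the first block, while $\tau$ changes only the others. The cell $\delta_m$ deletes the first block, so both $\delta_m\tau_m$ and $\tau_{\sigma(m)}g\delta_m$ send $(m,\gamma_2,\gamma_3,\dots)$ to $(g\gamma_2,g\gamma_3,\dots)$.

An address is fixed by $\tau_p^k$ exactly when it has one block or its second block is extreme. In the latter case it represents an endpoint of a gap. This gives the second assertion.

Let $e\ne m$. By Proposition \ref{prop:rule}(2), the other address of an endpoint of a gap of $Y_e$ contains no $m$. Both endpoints of each cone along an address without $m$ lie in $Y_e$, so $Y_e$ has no isolated points. It is nowhere dense because every cone contains a cone labelled $m$.
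\end{proof}

The next lemma says that the group $G$ can be read from these sets.

\begin{lem}\label{lem:Y}
If a diagram $\Delta\colon p\to q$ maps $Y_p$ onto $Y_q$, then $\nu(p)=\nu(q)$.
\end{lem}

\begin{proof}
Represent $\Delta$ by two expansions as in Lemma \ref{lem:pairs}. In each expansion, whenever a cone lies in the closure of a gap, merge all the cones in that closure into one cone labelled $m$. This gives tame expansions $p'$ and $q'$. Since $\Delta$ maps gaps onto gaps, it matches the merged cones of $p'$ with those of $q'$. It matches the remaining cones as before. So $p'$ and $q'$ spell the same path, and $\nu(p)=\nu(p')=\nu(q')=\nu(q)$.
\end{proof}

\section{Unsolvable problems for extensions of $F_n$}\label{sec:unsolvable}

We keep the notation of Section \ref{sec:auto}. Write $\tau=\tau_f$ and $\Gamma_v=D_v\rtimes_{\varphi_v}\Z$. By Lemma \ref{lem:tau}, $\Gamma_v$ acts on the interior $J$ of $I_f$, with the stable letter acting as $\tau$. We use the following reconstruction theorem.

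\begin{thm}[Rubin, \cite{rubin}]\label{thm:rubin}
Let two groups act faithfully on open intervals. Suppose that in both actions, for every open subinterval $U$, the elements supported in $U$ act on $U$ with all orbits dense. Then every isomorphism between the groups is conjugation by a homeomorphism between the intervals.
\end{thm}

\subsection{Recovering the Cantor set from the extension}

\begin{lem}\label{lem:extend}
Let $U\subseteq J$ be an open interval. Let $P,Q$ be subpaths of expansions of $f$ which occupy intervals in $U$. Every diagram $P\to Q$ is the restriction of an element of $[D_v,D_v]$ with compact support in $U$.
\end{lem}

\begin{proof}
Choose cut points $s<t$ in $U$ with both intervals inside $(s,t)$. After refining the expansions, the paths from $s$ to the beginnings of $P$ and of $Q$ are parallel. So are the paths from their ends to $t$. By Proposition \ref{prop:rule}(1), the diagram extends to some $h\in D_v$ supported in $[s,t]$.

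By Proposition \ref{prop:rule}(3), $U\setminus[s,t]$ contains a subpath of an expansion which is parallel to the path occupying $[s,t]$. The construction just given therefore yields $k\in D_v$, with compact support in $U$, which moves $[s,t]$ off itself. The commutator $h\,(kh^{-1}k^{-1})$ agrees with $h$ on $[s,t]$.
\end{proof}

Every interval contains cones with every label. So Lemma \ref{lem:extend} shows that $[D_v,D_v]$ satisfies the density hypothesis of Theorem \ref{thm:rubin}.

For a cone $C$ with label $e\neq m$, let $Y(C)$ be the image of $Y_e$ under the increasing affine map $I_e\to C$.

\begin{lem}\label{lem:fixed}
Let $h\in D_v$, let $k\neq0$, and let $X$ be the fixed set of $h\tau^k$ in $J$.
\begin{enumerate}
\item The set $X$ contains no interval. Hence $\Gamma_v$ acts faithfully on $J$, and its compactly supported elements lie in $D_v$.
\item If $X$ is nonempty and has no isolated points, then $X\cap C=Y(C)$ for some cone $C\subset J$ not labelled $m$.
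\end{enumerate}
\end{lem}

\begin{proof}
Suppose a point of $X$ has an address $(\gamma_1,\gamma_2,\dots)$ with infinitely many blocks. The map $h$ changes only a finite initial segment of an address. By \eqref{eq:tau}, there is $d\in\Z$ with $\gamma_{i+d}=g^k\gamma_i$ for all large $i$. Since $g^k$ fixes no finite block, $d\neq0$. So the address is determined by $d$ and finitely many of its blocks, and there are only countably many such points. Every interval contains uncountably many points with infinitely many blocks. This proves (1).

A point with finitely many blocks lies in some $Y(C)$. So $X$ is covered by countably many singletons and countably many closed sets $Y(C)$. In case (2), Baire's theorem gives a cone $C_0$ and an open interval $V\subseteq J$ with
\[
\emptyset\neq X\cap V\subseteq Y(C_0).
\]
The points of $Y(C_0)$ have addresses which agree in all blocks but the last. By \eqref{eq:tau}, $\tau^k$ changes the common blocks in a fixed way, and applies $g^k$ or the identity to the last block. Thus $h\tau^k$ agrees on $Y(C_0)$ with a piecewise-linear map $h_0$ defined on $C_0$.

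The set $X\cap V$ is uncountable. So there is a cone $C\subseteq C_0\cap V$ whose interior meets $X$ and on which $h_0$ is affine. Then $h_0$ has infinitely many fixed points in $C$, so it is the identity on $C$. It follows that $X\cap C=Y(C_0)\cap C$. The interior of $C$ meets $Y(C_0)$, so no label $m$ occurs on the way from $C_0$ down to $C$, including at $C$. Hence $Y(C_0)\cap C=Y(C)$.
\end{proof}

\subsection{The value of a gap}

\noindent\textbf{Theorem \ref{thm:encode}.} \emph{The automorphism $\varphi_v$ is computable. If $v=1$ in $G$, it is conjugate to $\varphi_1$. Otherwise $\Gamma_v$ and $\Gamma_1$ are not commensurable.}

\begin{proof}
Every step in Section \ref{sec:auto} is effective, and Proposition \ref{prop:positive} gives the second assertion. Suppose that finite index subgroups $\Gamma_1^*\leqslant\Gamma_1$ and $\Gamma_v^*\leqslant\Gamma_v$ are isomorphic. We show that $v=1$ in $G$. Write $J_1,J_v$ for the two copies of $J$, and $Y^1\subset J_1$ for the fixed set of the stable letter of $\Gamma_1$.

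\medskip\noindent\emph{Step 1: a conjugating homeomorphism.}
The group $[F_n,F_n]$ is infinite and simple, so $\Gamma_1^*$ and $\Gamma_v^*$ contain $[D_1,D_1]$ and $[D_v,D_v]$ respectively. By Theorem \ref{thm:rubin}, the isomorphism is conjugation by a homeomorphism $\theta\colon J_1\to J_v$, which may reverse orientation. By Lemma \ref{lem:fixed}(1),
\begin{equation}\label{eq:PL}
\theta h\theta^{-1}\in D_v\quad\text{for every compactly supported }h\in[D_1,D_1].
\end{equation}

It follows that $\theta$ takes cut points to cut points. Indeed, a cut point $s\in J_1$ is the left endpoint of a cone whose label $e$ is $f$ or some $e_i$. Apply Lemma \ref{lem:extend} to the diagram which is $\Lambda_e$ on a small such cone and trivial on a cone ending at $s$. We get an element $h$ as in \eqref{eq:PL} whose germ at $s$ is trivial on exactly one side. So $\theta(s)$ is a breakpoint of an element of $D_v$, and hence a cut point.

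\medskip\noindent\emph{Step 2: matching the Cantor sets.}
Some nontrivial power of the stable letter of $\Gamma_1$ lies in $\Gamma^*_1$. Its image in $\Gamma_v$ has fixed set $\theta(Y^1)$, which is nonempty, nowhere dense and without isolated points. This image is therefore not piecewise linear, so it is not in $D_v$. Lemma \ref{lem:fixed}(2) gives a cone $C\subset J_v$, labelled $e\neq m$, with $\theta(Y^1)\cap C=Y(C)$. Identify $C$ with $I_e$ and put $K=\theta^{-1}(C)$. Then $\theta$ maps $Y^1\cap K$ onto $Y_e$.

\medskip\noindent\emph{Step 3: assigning values to arcs of $Y^1$.}
A cut point in $Y_e$ is a division point of a tame expansion of $e$, since only cones containing it in their interior need be subdivided. For a cut point $s\in Y^1\cap K$, let $\eta(s)\in G$ be the value under $\nu$ of the part of such an expansion lying to the left of $\theta(s)$. This is well defined, because two tame expansions have a common tame refinement. If a subpath $P$ of a tame expansion of $f$ in $\K_1$ occupies $[s,t]\subseteq K$, put
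\[
\omega(P)=\eta(s)^{-1}\eta(t).
\]
Then $\omega$ is multiplicative under concatenation. Moreover $\omega(P)=\nu(\widehat P)^{\pm1}$, where $\widehat P$ is a subpath of a tame expansion of $e$ occupying $\theta([s,t])$, and the sign is the orientation of $\theta$.

Let $P,Q$ be two such subpaths, joined by a tame diagram $\Delta$ of $\K_1$. We claim that $\omega(P)=\omega(Q)$. The diagram $\Delta$ maps $Y_P$ onto $Y_Q$, and these are the parts of $Y^1$ in the two intervals. By Lemma \ref{lem:extend} and \eqref{eq:PL}, $\theta\Delta\theta^{-1}$ is the restriction of an element of $D_v$. It is thus a diagram $\widehat P\to\widehat Q$, and by Step 2 it maps $Y_{\widehat P}$ onto $Y_{\widehat Q}$. Lemma \ref{lem:Y} proves the claim. Taking $\Delta$ trivial shows that $\omega(P)$ depends only on the path $P$ and not on its position.

\medskip\noindent\emph{Step 4: conclusion.}
The interior of $K$ meets $Y^1$, so it contains a cone of a tame expansion which is not labelled $m$. By Proposition \ref{prop:rule}(3), both $EfE=[f]$ and $EfmE=[c]$ occur within $K$ in a further tame expansion. In $\K_1$ the edge $m$ has trivial value, so these two paths are joined by a tame diagram, by Proposition \ref{prop:rule}(4). Step 3 gives
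\[
\omega(Ef)\,\omega(m)\,\omega(E)=\omega(Ef)\,\omega(E),
\]
and so $\omega(m)=1$. On the other hand, this occurrence of $m$ is the closure of a gap of $Y^1$. The map $\theta$ takes it to the closure of a gap of $Y_e$, which is a single edge $m$ of a tame expansion in $\K_v$. Hence $\omega(m)=v^{\pm1}$, and $v=1$ in $G$.
\end{proof}

\subsection{The unsolvability results}

We first put Theorem \ref{thm:tworel} in the form we need.

\begin{lem}\label{lem:source}
Let $n\geqslant3$. No algorithm decides, for presentations as in Theorem \ref{thm:encode}, whether $y=1$ in $G$.
\end{lem}

\begin{proof}
Let $G=\langle x,y\mid r_1,r_2\rangle$ be given. If the exponent sums of $x$ in $r_1$ and $r_2$ are not coprime, then killing $y$ leaves a nontrivial cyclic group, so $G$ is nontrivial. Otherwise run Euclid's algorithm on the relators, using Nielsen transformations, to make the exponent sum in $r_1$ equal to $1$. Repeat $r_2$ to obtain $n-1$ relators. Now $y$ normally generates $G$, so $G$ is trivial exactly when $y=1$. An algorithm as in the statement would contradict Theorem \ref{thm:tworel}.
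\end{proof}

\noindent\textbf{Theorem \ref{thm:iso}.} \emph{For $n\geqslant3$, isomorphism and commensurability of cyclic extensions of $F_n$ are undecidable, and so is conjugacy in $\Out(F_n)$ and in $\Aut(F_n)$.}

\begin{proof}
The four properties satisfy $(4)\Rightarrow(3)\Rightarrow(1)\Rightarrow(2)$. By Theorem \ref{thm:encode}, the pair $\varphi_y,\varphi_1$ has all of them if $y=1$ in $G$, and none of them otherwise. Apply Lemma \ref{lem:source}.
\end{proof}

\noindent\textbf{Theorem \ref{thm:tcp}.} \emph{For every $n\geqslant3$, the group $F_n$ has unsolvable twisted conjugacy problem.}

\begin{proof}
Work in $\K_1$ and write $\varphi=\varphi_1$. The paths $p_1=fEf$ and $p_2=fEbEf$ have values $x^2$ and $xyx$. Find diagrams $\Delta_i\colon f\to p_i$, and put $z_i=\Delta_i^{-1}\varphi(\Delta_i)\in D_1$.

For $h\in D_1$, the equation $z_2=h^{-1}z_1\varphi(h)$ says that $\varphi$ fixes the diagram $\Delta_1h\Delta_2^{-1}\colon p_2\to p_1$. Every diagram $p_2\to p_1$ has this form. So $z_1$ and $z_2$ are twisted conjugate exactly when some diagram $p_2\to p_1$ is fixed by $\varphi$.

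If $y=1$ in $G$, Proposition \ref{prop:rule}(4) provides a tame diagram, and it is fixed. Conversely, by Lemma \ref{lem:tau} a fixed diagram conjugates $\tau_{p_2}$ to $\tau_{p_1}$, so it maps $Y_{p_2}$ onto $Y_{p_1}$. Lemma \ref{lem:Y} then gives $y=1$. Apply Lemma \ref{lem:source}.
\end{proof}

\section{The isomorphism problem for cyclic extensions of $F$}\label{sec:F}

We use the model of $F$ on the line, as in \cite{bmv}. Let $\PL_2(\R)$ be the group of increasing piecewise-linear homeomorphisms of $\R$ which preserve $\Z[1/2]$, have a discrete set of dyadic breakpoints, and have slopes that are powers of $2$. Adjoining $t\mapsto-t$ gives $\PL_2^\pm(\R)$. Let $\lambda(t)=t+1$. A \emph{lift} is an element of $\PL_2(\R)$ commuting with $\lambda$; it covers an element of $T$.

The group $F$ consists of the maps which are powers of $\lambda$ near each end of the line. Its commutator subgroup $B$ is simple and consists of the compactly supported maps. By Brin \cite[Theorem 1]{brin}, $\Aut(B)=\PL^\pm_2(\R)$, and each $\varphi\in\Aut(F)$ is conjugation by some $\tau\in\PL_2^\pm(\R)$. If $\tau$ is increasing, it agrees with a lift near each end. One can compute $\tau$ from $\varphi$ \cite[Section 2.2]{bmv}.

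We need three more facts.
\begin{itemize}
\item The conjugacy problem in $T$ is solvable \cite{bm}.
\item Every element of $T$ has a periodic point \cite{ghs}. So the translation number of a lift is rational, and can be computed by searching for such a point.
\item For an explicit rational representation of $\GL_3$, one can decide whether two rational vectors lie in the same $\GL_3(\Z)$-orbit \cite[Algorithm A]{grs}.
\end{itemize}
Call a condition on $\alpha\in\GL_3(\Z)$ \emph{elementary} if it is a computable finite disjunction of conditions of the form ``$\alpha$ takes this vector to that one'' in such representations. Taking direct sums shows that conjunctions of elementary conditions are elementary. By the third fact, we can decide whether an elementary condition has a solution.

\subsection{Abelian groups of germs}

Let $\G$ be the group of germs at $+\infty$ of elements of $\PL_2(\R)$. The group of lifts embeds in $\G$. A homomorphism $\Z^3\to\G$ is \emph{periodic} if it is given as a surjection onto $\Z^2$, followed by a map which sends one basis vector to $\lambda$ and the other to a given lift.

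\begin{lem}\label{lem:germs}
Let $\rho,\rho'\colon\Z^3\to\G$ be periodic. The condition that $\rho'\alpha$ is conjugate to $\rho$ in $\G$ is elementary.
\end{lem}

\begin{proof}
Translation number is additive on commuting lifts. Let $\ell\colon\Z^3\to\Z$ be the surjective positive multiple of the translation number of $\rho$, and define $\ell'$ likewise. The sign of $\ell(u)$ tells whether the germ $\rho(u)$ lies above the diagonal, lies below it, or has fixed points. So conjugacy forces $\ell'\alpha=\ell$.

A lift $p$ above the diagonal is effectively conjugate to $\lambda$: map $[0,p(0)]$ onto $[0,1]$ by a dyadic piecewise-linear map and extend equivariantly. Do this for some $p=\rho(u)$ with $\ell(u)=1$. After the conjugation we have
\[
\rho(u)=\lambda^{\ell(u)}k^{\kappa(u)}\qquad(u\in\Z^3),
\]
where $k$ is a computable lift with fixed points and $(\ell,\kappa)\colon\Z^3\to\Z^2$ is surjective. Write $\rho'$ in the same way, with a lift $k_1$ and a form $\kappa'$.

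If $k$ and $k_1$ are both trivial, the condition is $\ell'\alpha=\ell$. If exactly one is trivial, the images have different ranks and the condition never holds. Suppose that neither is trivial. Conjugate homomorphisms have the same kernel, so we need
\begin{equation}\label{eq:forms}
\ell'\alpha=\ell,\qquad\kappa'\alpha=\varepsilon\kappa+j\ell
\end{equation}
for some $\varepsilon=\pm1$ and $j\in\Z$. Given \eqref{eq:forms}, conjugacy means that some $c\in\G$ satisfies
\begin{equation}\label{eq:pair}
c\lambda c^{-1}=\lambda k_1^{\,j},\qquad ckc^{-1}=k_1^{\varepsilon}.
\end{equation}
For fixed $\varepsilon$ and $j$ this is decidable. After conjugating $\lambda k_1^j$ to $\lambda$, the first equation says that $c$ is a lift. Two lifts with fixed points are conjugate by a lift exactly when their images are conjugate in $T$. It remains to control $j$ for each $\varepsilon$.

\medskip\noindent\emph{Case 1: $k_1$ fixes a dyadic point $d$.}
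The map equal to $k_1^i$ on $[d+i,d+i+1]$, for each $i\in\Z$, lies in $\PL_2(\R)$. It commutes with $k_1$ and conjugates $\lambda$ to $\lambda k_1$. So the solvability of \eqref{eq:pair} does not depend on $j$. If it is solvable, the condition on $\alpha$ is that \eqref{eq:forms} holds for some $j$. As $\ell$ is primitive, this says that $\alpha$ pulls $(\ell',\ell'\wedge\kappa')$ back to $(\ell,\varepsilon\,\ell\wedge\kappa)$, which is elementary.

\medskip\noindent\emph{Case 2: $k_1$ fixes no dyadic point.}
We may assume the same of $k$, for otherwise \eqref{eq:pair} has no solution. Both maps then have discrete fixed sets, and near each fixed point they are affine with slope different from $1$. Choose $s\in\Fix(k)$.

The first equation of \eqref{eq:pair} extends a solution $c$ to a solution on the whole line. Multiplying it on the left by an element of $\langle\lambda,k_1\rangle$, we may assume that $c(s)\in\Fix(k_1)\cap[0,1)$ and that the slope of $c$ at $s$ lies in a computable finite set. This leaves finitely many possible germs at $s$.

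The germ of $c$ at one fixed point of $k$ determines its germ at the next one, effectively. This is the stair algorithm of Kassabov and Matucci \cite[Section 4]{km}, which we recall. The second equation of \eqref{eq:pair} forces $c$ to be affine as long as a point and its image stay in the end intervals on which $k^{\pm1}$ and $k_1^{\pm1}$ are affine. So we know a point $(t,c(t))$ of the graph near the first end. Iterating $(k,k_1^\varepsilon)$ or its inverse carries it into the corresponding intervals at the other end, where it determines the slope. That end is not dyadic, so $c$ has the same slope on its other side.

After finitely many steps we know the slope of $c$ at $s+1$. By the first equation of \eqref{eq:pair}, its ratio to the slope at $s$ is the $j$-th power of the slope of $k_1$ at $c(s)$. This leaves finitely many values of $j$, and we test each of them. For each valid pair $(\varepsilon,j)$, the condition \eqref{eq:forms} is elementary.
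\end{proof}

\subsection{Solution of the isomorphism problem}

\noindent\textbf{Theorem \ref{thm:F}.} \emph{The isomorphism problem for the groups $F\rtimes_\varphi\Z$ is solvable.}

\begin{proof}
Let $\Gamma=F\rtimes_\varphi\Z$, with stable letter $t$. The group $Q=\Gamma/B=\Z^2\rtimes\Z$ is metabelian and $B$ is perfect, so $B$ is the second derived subgroup of $\Gamma$. Since $B$ has trivial center, $\Gamma$ is the pullback of $\Aut(B)\to\Out(B)$ along the outer action $\rho\colon Q\to\Out(B)$. Mark with a prime the data of a second extension. The two extensions are isomorphic exactly when $\rho'\alpha$ is conjugate to $\rho$ for some isomorphism $\alpha\colon Q\to Q'$.

Taking germs at the two ends gives $\Out(B)=\G\wr\Z/2$. Let $Q^+=\rho^{-1}(\G\times\G)$. This is $F/B\oplus\langle t\rangle$ if $\varphi$ preserves orientation, and $F/B\oplus\langle t^2\rangle$ otherwise. In both cases $Q^+\cong\Z^3$, and the two components $\rho_-,\rho_+\colon Q^+\to\G$ are periodic. The group $Q$ is abelian only in the first case, so we may assume that both extensions fall under the same case.

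Suppose that both automorphisms preserve orientation. We must decide whether there is $\alpha\in\GL_3(\Z)$ such that $\rho'_-\alpha$ and $\rho'_+\alpha$ are conjugate to $\rho_-$ and $\rho_+$, in one order or the other. By Lemma \ref{lem:germs} this condition is elementary.

Suppose that both reverse orientation. A homomorphism to $\G\wr\Z/2$ which maps onto $\Z/2$ is determined up to conjugacy by $Q^+$ and the conjugacy class of one component. So we need an isomorphism $\alpha\colon Q^+\to Q'^+$ which extends to $Q\to Q'$, and for which $\rho_+$ is conjugate to $\rho'_+\alpha$ or to $\rho'_-\alpha$. The second requirement is elementary by Lemma \ref{lem:germs}.

For the first, let $s,s'$ be the involutions induced by $t,t'$ on $Q^+,Q'^+$, which we write additively. We claim that $\alpha$ extends exactly when $\alpha s=s'\alpha$, which is elementary. Necessity is clear. The involution $s$ interchanges the vectors of a basis of $F/B$, so $\Fix(s)/(1+s)Q^+$ has order two and is generated by $t^2$. Hence $\alpha s=s'\alpha$ implies that $\alpha(t^2)=t'^2+(1+s')u$ for some $u\in Q'^+$. This element is $(ut')^2$, so $t\mapsto ut'$ extends $\alpha$.

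In both cases we can decide whether a suitable $\alpha$ exists.
\end{proof}

\section{Generalizations and some questions}\label{sec:questions}

\subsection{Larger values of $n$}

Theorem \ref{thm:tworel} was used only in Lemma \ref{lem:source}. The same proof works with any undecidable family of two-generator presentations having $q$ relators, provided $n\geqslant q+1$. Gordon's family with $13$ relators \cite{gordon} therefore gives Theorems \ref{thm:iso} and \ref{thm:tcp} for $n\geqslant14$ independently of \cite{tworel}.

For large $n$, one of the two extensions can also be kept fixed. By Miller and Schupp \cite{ms}, a finitely presented group with unsolvable word problem embeds in a finitely presented group $G$ generated by two elements $g_1,g_2$ of coprime finite orders. In the generators $x=g_1$ and $y=g_1g_2$, the two order relators have coprime exponent sums in $x$. So $G$ has a presentation as in Theorem \ref{thm:encode} for every large $n$. No algorithm then recognizes the single group $F_n\rtimes_{\varphi_1}\Z$ among the cyclic extensions of $F_n$.

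\subsection{Subgroups of $F$}

Our invariant comes from a homeomorphism whose fixed set is a Cantor set, and no element of $F$ has such a fixed set. The method therefore says nothing about the following problems, which we have not been able to solve.

\begin{quest}
Is the isomorphism problem solvable for finitely generated subgroups of $F$? Does each of these subgroups have solvable membership problem in $F$?
\end{quest}

\end{document}
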